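# Monotonicity of the captain and robber game: budgets, and the sharp loss without submodularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adler proved that the captain and robber game is monotone on weakly submodular scenarios. We extend this theorem in two directions. First, we make a winning strategy monotone without increasing its width, its number of rounds or its accumulated cost. This applies to submodular partition functions, including those of matroids and connectivity functions, and it contains the bounded-depth theorem of Adler and Fluck for graphs. Second, we drop the hypothesis and determine the loss. On $n$ elements, monotone play needs up to $(1+o(1))\log_2 n$ times the resources, and this is sharp, including the constant. We also prove that no first-order condition on sets and partitions characterises the monotone scenarios.

## 1. Introduction

### 1.1 The game

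Let $A$ be a set of $n\ge2$ elements, and write $X^c=A\setminus X$. Blocks of partitions are nonempty; empty sets produced by a construction are discarded. We write $\log$ for $\log_2$.

A *scenario* [1] consists of a nonempty family $\mathcal P$ of partitions of $A$ and a family $\mathcal S$ of *simple* subsets of $A$, such that:

- **(SC1)** $\mathcal P$ is closed under coarsening;
- **(SC2)** a subset of a simple set is simple if it is a block of a member of $\mathcal P$;
- **(SC3)** $\{S,S^c\}\in\mathcal P$ for every $S\in\mathcal S$.

A position of the *captain and robber game* is a pair $(P,X)$ with $X\in P\in\mathcal P$. The game starts at $(\{A\},A)$. In a round, the captain chooses $P'\in\mathcal P$. The robber's *range* is the block $Y\supseteq X$ of the finest common coarsening of $P$ and $P'$. He chooses a block $X'\subseteq Y$ of $P'$, and the new position is $(P',X')$. He is caught if $X'$ is simple.

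The move is *monotone* if $Y=X$. The scenario is *monotone* if the captain either has no winning strategy or has one using only monotone moves.

For $X\in P$ and $F\subseteq A$, the *push* $P_{X\to F}$ replaces $X$ by $X\cup F$ and every other block $W$ by $W\setminus F$. The scenario is *weakly submodular* if, whenever $X\in P\in\mathcal P$, $Y\in Q\in\mathcal P$ and $X\cup Y\ne A$, there is a nonempty $F\subseteq(X\cup Y)^c$ such that $P_{X\to F}$ or $Q_{Y\to F}$ belongs to $\mathcal P$.

### 1.2 Previous results

The main theorem of Adler [1] is that weakly submodular scenarios are monotone. It generalises the theorem of Seymour and Thomas [15], and builds on Amini, Mazoit, Nisse and Thomassé [5] and on Lyaudet, Mazoit and Thomassé [13]. Diestel and Oum [6] placed the underlying duality in a more general setting. These theorems do not control the cost accumulated during a play.

For graphs, more is known. Mazoit and Nisse [14] preserve the number of queries to the robber's position. Adler and Fluck [2] proved that if $k$ cops win with $q$ placements, then they win monotonically with $q$ placements; see also the journal version [3]. Their proof uses a vertex exchange argument specific to graphs.

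The games for hypertree-width and directed tree-width are not monotone, but requiring the robber's space to shrink loses only a constant factor [4, 10]. For the different notion of cop-monotonicity, the loss in digraphs is unbounded [11].

Adler [1] asked whether scenarios without weak submodularity are monotone, whether they admit results like those of [4, 10], and whether monotone games can be characterised. I know of no earlier bound on the loss for general scenarios.

### 1.3 New results

Let $\Psi$ be a nonnegative real function on the partitions of $A$, with $\Psi(\{A\})=0$. Put
$$f(X)=\Psi(\{X,X^c\}),\qquad \kappa(P,X)=\Psi(P)-f(X)\quad\text{for }X\in P\cup\{\emptyset\}.$$
Call $\Psi$ a *price* if
$$\kappa(P_{X\to F},X\cup F)\le\kappa(P,X)\qquad\text{for all partitions }P,\ X\in P,\ F\subseteq A.\tag{1}$$
Taking $F=A$ shows that $\kappa\ge0$.

A round in which the captain plays $P'$ and the range is $Y$ *costs* $\kappa(P'|Y,Y^c)$. Here $P'|Y$ is obtained from $P'$ by merging all blocks outside $Y$. For example, let $A$ be the edge set of a graph, and let $\Psi(P)$ count the vertices that meet at least two blocks. Then a round costs the number of cops placed in the interior of the robber's range.

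A push is *safe* if it does not increase the $f$-value of any block. A scenario is *$\Psi$-weakly submodular* if the push in the definition of weak submodularity can always be chosen both safe and in $\mathcal P$.

**Theorem A.** *Let $\Psi$ be a price and $(\mathcal P,\mathcal S)$ a $\Psi$-weakly submodular scenario. For every integer $r\ge1$ and real $q\ge0$, the following are equivalent.*

1. *The captain can win within $r$ rounds at total cost at most $q$.*
2. *She can do so monotonically.*
3. *There is a rooted tree decomposition of height at most $r$ and cost at most $q$, as defined in Section 2.*

For $\Psi=0$ every push is safe, so Theorem A contains Adler's monotonicity theorem. It also applies to the sublevel sets of every normalised submodular partition function that does not increase under coarsening (Section 4). This extends the Adler–Fluck theorem to weighted graphs, hypergraphs, matroids and connectivity functions.

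Next we drop the hypothesis. Let $\mathcal P^{[c]}$ consist of the coarsenings of common refinements of at most $c$ members of $\mathcal P$. These are the barriers that $c$ teams can build together. We obtain a scenario by declaring $X$ simple if it lies in a member of $\mathcal S$ and $\{X,X^c\}\in\mathcal P^{[c]}$.

The *monotonicity loss* of a scenario won by the captain is the least $c$ for which she wins monotonically with $\mathcal P^{[c]}$. Let $\mu(n)$ be the largest loss on $n$ elements. Let $\mu_1(n)$ be the largest loss when the simple sets are the singletons, as they are for the usual width parameters.

**Theorem B.** *We have $\mu_1(n)\le\mu(n)\le\lfloor\log n\rfloor$, and*
$$\log n-3\log\log n-O(1)\ \le\ \mu_1(n)\ \le\ \log n-\log\log n+O(1).$$

Thus $\mu_1(n)=\log n-\Theta(\log\log n)$. This answers Adler's first two questions in the negative and gives the asymptotically optimal replacement.

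For her third question, define a *first-order condition* to be a fixed sentence whose variables range over objects described by $n^{O(1)}$ bits, such as elements, subsets and partitions of $A$. It may use the predicate "$P\in\mathcal P$" and arbitrary relations that do not depend on $\mathcal P$. Weak submodularity is such a condition.

**Theorem C.** *Among scenarios whose simple sets are the singletons, no first-order condition characterises the monotone ones, and none characterises those won by the captain.*

The only result used without proof, apart from textbook facts, is Håstad's lower bound for parity, in Theorem C.

## 2. Trees and strategies

A *labelled tree* is a finite tree in which each node $t$ has one *port* for every incident edge, and finitely many further ports called *terminals*. Each port has a possibly empty *label*, which is a subset of $A$. We require that:

- the labels at $t$ are pairwise disjoint, and the nonempty ones form a partition $P_t\in\mathcal P$;
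- the two labels of each edge are disjoint.

The *gap* of an edge with labels $X,Y$ is $(X\cup Y)^c$. An edge is *exact* if its gap is empty, and a tree is exact if all its edges are. We regard a subtree as a labelled tree by treating the ports that lead out of it as terminals.

Across an exact edge $st$, the label at $s$ is the disjoint union of the other labels at $t$. Induction gives the following fact.

> **(E)** In an exact tree, the terminal labels are pairwise disjoint and cover $A$. The label at $s$ of an edge $st$ is the union of the terminal labels on the side of $t$.

In a rooted labelled tree, let $U_t$ be the label at $t$ towards its parent, with $U_t=\emptyset$ at the root. For a subtree $R$ containing the root, put
$$\kappa(R)=\sum_{t\in R}\kappa(P_t,U_t).$$
The *cost* of the tree is the maximum of $\kappa(R)$ over paths $R$ starting at the root. Its *height* is the maximum number of nodes on such a path.

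A set is *small* if it is empty or contained in a simple set. A *search tree* is a rooted labelled tree whose terminal labels are small. A *tree decomposition* is an exact search tree. This is a rooted form of the notion in [1], with terminals in place of leaves.

**Lemma 1.** *The following hold for every scenario and every price.*

*(a) A winning strategy with at most $r$ rounds and cost at most $q$ gives a search tree of height at most $r$ and cost at most $q$. The tree is exact if the strategy is monotone.*

*(b) A tree decomposition of height at most $r$ and cost at most $q$ gives a monotone winning strategy with these bounds.*

*(c) If there is a tree decomposition, there is one with at most $n$ nodes.*

*Proof.* (a) Take a node for every history at which the strategy makes a move. If the move is $P'$ and the range is $Y$, put $P_t=P'|Y$ and $U_t=Y^c$. By (SC1), $P_t\in\mathcal P$. A simple block inside $Y$ labels a terminal. Any other block $X$ inside $Y$ labels the port towards the corresponding child. The child's range contains $X$, and equals $X$ if the move is monotone. So the edge has disjoint labels, and is exact in the monotone case.

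(b) The captain plays the partition at the root and then follows the robber down the tree. If his block labels the port towards a child $t$, that block is $U_t^c$. Playing $P_t$ is therefore monotone and costs $\kappa(P_t,U_t)$. If his block labels a terminal, it is simple by (SC2).

(c) Take a decomposition with the least number $\nu$ of nodes, and suppose $\nu>1$. No edge has an empty label, since the side to which that label points could be deleted. Hence no edge has the label $A$, and every node has at least two nonempty labels. A node with exactly two could be suppressed. Counting nonempty labels and using (E) gives $3\nu\le2(\nu-1)+n$. ∎

A *bramble* is a family of pairwise intersecting non-simple sets that contains a block of every $P\in\mathcal P$. Given a bramble, the robber wins by always choosing its block [1]. This is legal because intersecting blocks of two partitions lie in the same block of their common coarsening.

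## 3. Proof of Theorem A

In this section $\Psi$ is a price and $\mathcal P$ is $\Psi$-weakly submodular. The simple sets play no role in Lemma 2 or Proposition 3.

An *improvement* of a labelled tree is a labelled tree with the same nodes and ports such that:

- every terminal label is a subset of the old one;
- no label has a larger $f$-value than before.

Improvements compose. Improving a subtree and leaving the rest unchanged improves the whole tree, because the labels leading out of the subtree only shrink.

**Lemma 2.** *Let $T$ be a labelled tree in which every edge except possibly $e=st$ is exact. For each node $u$, let $B_u$ be its label in the direction of $e$. Then $T$ has an exact improvement, written with primes, such that*
$$\kappa(P'_u,B'_u)\le\kappa(P_u,B_u)\quad\text{for every node }u.\tag{2}$$

The induction in Step 1 adapts the proof in [13] that pushing families are strongly refining.

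*Proof.* Put $X=B_s$, $Y=B_t$ and $O=(X\cup Y)^c$.

Suppose first that $X=\emptyset$. At each node $u$ on the side of $t$, set $B'_u=A$ and make all other labels empty. This is an exact improvement satisfying (2), because $f,\kappa\ge0$. The case $Y=\emptyset$ is symmetric. So assume $X,Y\ne\emptyset$.

Apply (E) to the two sides of $e$. On the side of $s$, the terminal labels of $T$ partition $X^c$, and every $B_u$ contains $X$. On the side of $t$, they partition $Y^c$, and every $B_u$ contains $Y$. In particular,
$$\text{each element outside }O\text{ lies in exactly one terminal label.}\tag{3}$$

*Step 1: an exact improvement exists.* We use induction on $(|V(T)|,|O|)$ in lexicographic order. We may assume $O\ne\emptyset$.

Choose nodes $u,v$ of degree one in $T$, with $u$ on the side of $s$ and $v$ on the side of $t$. We claim that, after possibly exchanging the two sides, there is a nonempty $F\subseteq O$ such that the push $(P_u)_{B_u\to F}$ is safe and in $\mathcal P$.

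If $O$ meets $B_u$, take $F=O\cap B_u$; this push changes nothing. The same works if $O$ meets $B_v$. Otherwise $(B_u\cup B_v)^c=O$, and the hypothesis on $\mathcal P$ supplies $F$. This proves the claim.

All ports at $u$ other than that of $B_u$ are terminals. If $u=s$, perform the push. Since $X\cup F$ is disjoint from $Y$, this gives an improvement with the smaller gap $O\setminus F$, and induction applies.

If $u\ne s$, let $z$ be the neighbour of $u$. In $T-u$, the port from $z$ towards $u$ is a terminal with label $B_u^c$. By induction, $T-u$ has an exact improvement. Let $C\subseteq B_u^c$ be the new label of this terminal. Statement (3) holds for the old labels of $T-u$, and its new terminal labels still cover $A$. Hence
$$O':=B_u^c\setminus C\subseteq O.$$

Put $u$ back unchanged. We obtain an improvement of $T$ in which only $uz$ can be inexact, and its gap is $O'$. If $O'\ne O$, induction applies. If $O'=O$, perform the push at $u$. The label $B_u\cup F$ is disjoint from $C$, and the gap becomes $O\setminus F$. Induction applies again.

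*Step 2: the improvement satisfies (2).* Fix a node $u$. By (E), both before and after the improvement, each label at $u$ other than $B_u$ is a terminal label or the union of the terminal labels beyond its port. All these labels therefore shrink or stay the same. They were pairwise disjoint, so every element they lose moves into $B'_u$. Thus $B'_u\supseteq B_u$ and $P'_u=(P_u)_{B_u\to B'_u}$. Now (1) gives (2). ∎

Lemma 2 controls cost measured towards the repaired edge, whereas the game measures it towards the root. The key point is that on an exact subtree these two measurements differ by a single term.

**Proposition 3.** *Every rooted labelled tree has an exact improvement that does not increase $\kappa(R)$ for any subtree $R$ containing the root.*

*Proof.* Working from the root downwards, as in [2], we grow an exact subtree $T_0$. Initially it consists of the root. Choose a node $t\notin T_0$ whose parent $s$ lies in $T_0$, and apply Lemma 2 to $T_0+t$ with $e=st$. This improves the whole tree and makes $T_0+t$ exact. It suffices to show that this step does not increase $\kappa(R)$.

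Let $R_0=R\cap T_0$, and let $u_0$ be the node of $R_0$ nearest to $t$. Both before and after the step, every edge $d$ of $R_0$ is exact. Its two labels therefore have the same $f$-value, which we denote by $f(d)$. Counting each edge first at its end farther from the root, and then at its end farther from $u_0$, gives
$$
\kappa(R_0)=\sum_{u\in R_0}\Psi(P_u)-\sum_{d\in E(R_0)}f(d)
=f(B_{u_0})+\sum_{u\in R_0}\kappa(P_u,B_u).
$$
By Lemma 2, no term on the right increases.

If $t\in R$, its contribution does not increase either, because $U_t=B_t$. All other nodes of $R$ are unchanged. ∎

*Proof of Theorem A.* Lemma 1(a) and Proposition 3 give $1\Rightarrow3$, since subsets of small sets are small. Lemma 1(b) gives $3\Rightarrow2$. The implication $2\Rightarrow1$ is immediate. ∎

## 4. Where Theorem A applies

The next lemma is the uncrossing argument used for branch-width in [13].

**Lemma 4.** *If $f$ is submodular, every family $\mathcal P$ closed under safe pushes is $\Psi$-weakly submodular.*

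*Proof.* Let $X\in P\in\mathcal P$ and $Y\in Q\in\mathcal P$, with $O=(X\cup Y)^c\ne\emptyset$. Choose $Z$ minimising $f$ subject to $X\setminus Y\subseteq Z\subseteq(Y\setminus X)^c$. For every block $W\ne X$ of $P$, submodularity, symmetry and minimality give
$$f(X\cup Z)\le f(X)+f(Z)-f(X\cap Z)\le f(X),$$
$$f(W\setminus Z)\le f(W)+f(Z)-f(Z\setminus W)\le f(W).$$
So $P_{X\to Z}=P_{X\to Z\cap O}$ is safe. Symmetrically, $Q_{Y\to Z^c\cap O}$ is safe. At least one of $Z\cap O$ and $Z^c\cap O$ is nonempty. ∎

By (1), a safe push does not increase $\Psi$. It also does not increase the number of blocks. So if $\Psi$ is a price with submodular $f$, and coarsening does not increase $\Psi$, then for $k\ge0$ Theorem A applies to both families
$$\{P:\Psi(P)\le k\}\qquad\text{and}\qquad\{P:|P|\le3,\ f(X)\le k\text{ for all }X\in P\}.$$
They describe tree-width and branch-width respectively. The simple sets may be any family satisfying (SC2) and (SC3). Each of the following functions has the required properties.

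**Submodular partition functions.** These are the functions of [5] satisfying
$$\Psi(P)+\Psi(Q)\ge\Psi(P_{X\to Y^c})+\Psi(Q_{Y\to X^c})\qquad(X\in P,\ Y\in Q).$$
Assume that $\Psi(\{A\})=0$ and that coarsening does not increase $\Psi$. On bipartitions, the inequality says that $f$ is submodular. To check (1), put $Z=X\cup F$. If $Z\ne A$, take $Q=\{Z,Z^c\}$ and $Y=Z^c$. This gives $\Psi(P)+f(Z)\ge\Psi(P_{X\to F})+f(X)$, which is (1). If $Z=A$, then (1) says $\Psi(P)\ge f(X)$, which holds by coarsening.

**Matroids and connectivity functions.** Let $g$ be submodular with $g(\emptyset)=0$, and put $\Psi(P)=\sum_{X\in P}g(X)-g(A)$. Then $f$ is submodular, coarsening does not increase $\Psi$, and
$$\kappa(P,X)=\sum_{W\in P\setminus\{X\}}g(W)-g(X^c).$$
Moving an element $a$ from $W$ to $X$ changes this by
$$[g(X^c)-g(X^c-a)]-[g(W)-g(W-a)]\le0,$$
so (1) holds. If $g$ is a normalised connectivity function, such as cut-rank, we obtain the scenarios of [1, §6.1]. If $g(X)=\operatorname{rk}(X^c)-\operatorname{rk}(A)$ for a matroid on $A$, then $\Psi$ is the node-width that defines matroid tree-width [9].

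**Weighted hypergraphs.** Let $A$ be the edge set of a hypergraph with vertex weights $w\ge0$. Let $\partial P$ be the set of vertices meeting at least two blocks, and put $\Psi(P)=w(\partial P)$. Then $f$ is the usual submodular boundary function. The value $\kappa(P,X)$ is the weight of the vertices of $\partial P$ that meet no edge of $X$. A push into $X$ can only shrink this set, so (1) holds.

We spell out the consequence for the ordinary cops and robber game. Initially there are no cops. In a round, the cops move from a vertex set $C$ to a set $C'$ and pay $w(C'\setminus C)$. The visible robber runs in $G-(C\cap C')$, and is caught if he ends in $C'$.

**Corollary 5.** *For a connected graph $G$ with vertex weights $w\ge0$, the following are equivalent.*

1. *The cops win within $r$ rounds, with $w(C)\le k$ throughout and total payment at most $q$.*
2. *They do so without ever letting the robber's territory grow.*
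3. *$G$ has a rooted tree decomposition, in the usual sense, of height at most $r$, in which each bag has weight at most $k$ and the union of the bags on each path from the root has weight at most $q$.*

Unit weights and unrestricted $r$ give the theorem of [2].

*Proof.* The usual strategy of descending the decomposition gives $3\Rightarrow2$, and $2\Rightarrow1$ is immediate.

Assume 1. Let $A$ consist of the edges of $G$ and two new loops at every vertex. Let $\Psi(P)=w(\partial P)$ and $\mathcal P=\{P:\Psi(P)\le k\}$. For $K\subseteq V(G)$, let $E(K)$ be the set of elements of $A$ incident with $K$.

Make a node for each move $C\to C'$ in the strategy tree. Let $K$ be the robber's component of $G-(C\cap C')$, and put $U_t=E(K)^c$. For each component $K'$ of $G[K\setminus C']$, label the port towards the corresponding child by $E(K')$. The remaining elements of $E(K)$ label singleton terminals.

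The child's set $K$ contains $K'$, so the labels of each edge are disjoint. Also $\partial P_t\subseteq C'$, so $P_t\in\mathcal P$. Because of the loops, a vertex counted by $\kappa(P_t,U_t)$ lies in $K\cap C'\subseteq C'\setminus C$. Thus we have a labelled tree of height at most $r$ and cost at most $q$.

Apply Proposition 3, and take the sets $\partial P_t$ of the resulting tree as bags. Regard terminals as pendant leaves. By (E), a vertex $v$ lies in $\partial P_t$ exactly when $t$ lies between two terminals whose elements are incident with $v$. Every vertex has at least two such terminals, so the bags form a tree decomposition of $G$. Finally, a vertex that first appears at $t$ along a path from the root is counted by $\kappa(P_t,U_t)$. ∎

## 5. Proof of Theorem B

### 5.1 Upper bounds

We use the standard balanced-separator recursion. Suppose the captain wins. Every singleton is then small, since the robber may stay on one element forever.

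For each nonempty $X\subseteq A$, there is a $P\in\mathcal P$ whose non-simple blocks each contain at most half of $X$. Otherwise the non-simple sets containing more than half of $X$ would form a bramble.

When the robber's block is $X$, the captain takes this $P$ and makes the monotone move
$$\{X^c\}\cup\{X\cap B:B\in P\}.$$
After $d$ rounds, the block $X$ of an uncaught robber is an intersection of $d$ blocks of members of $\mathcal P$, and $2\le|X|\le n/2^d$. The next move therefore lies in $\mathcal P^{[d+1]}$, and $d+1\le\log n$. This proves $\mu(n)\le\lfloor\log n\rfloor$.

Now let the simple sets be the singletons, and let $c$ be least with $c2^c\ge n$. Then $c=\log n-\log\log n+O(1)$. After $c$ rounds, an uncaught robber has $|X|\le c$. The captain finishes with the common refinement of the partitions $\{\{a\},\{a\}^c\}$ for $a\in X$. By (SC3), it lies in $\mathcal P^{[c]}$.

### 5.2 A family of strings

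For the lower bound, let $n$ be large and let $c$ be the largest integer with $12c^32^c\le n$. Then $c\ge\log n-3\log\log n-O(1)$. Put
$$L=2c+1,\qquad m=4c^22^c,\qquad M=cn+1.$$
Note that $Lm\le n$ and $\ln M=c\ln2+O(\ln c)$.

The scenario will encode the fact that a string starting with 1 and ending with 0 must change value somewhere. This is the induction principle familiar from proof complexity. The captain can check all $M$ positions in turn, but a tree decomposition is too small to mention all of them.

Call a binary string $v=v_0\dots v_M$ *admissible* if $v_0=1$ and $v_M=0$. Given strings $x^1,\dots,x^m$, say that $Z\subseteq[m]$ is *determined by* a set $I$ of coordinates if membership of $p$ in $Z$ depends only on the restriction of $x^p$ to $I$.

**Lemma 6.** *There are admissible strings $x^1,\dots,x^m$ such that, for all coordinate sets $I,I'$ of size at most $c$:*

*(a) every admissible string agrees on $I$ with some $x^p$;*

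*(b) a subset of $[m]$ determined both by $I$ and by $I'$ is determined by $I\cap I'$.*

Property (a) is the classical independence property of [12]. Property (b) lets us avoid independence on $2c$ coordinates, which would halve the final bound.

*Proof.* Choose all bits in coordinates $1,\dots,M-1$ independently and uniformly. The two constant coordinates can be ignored. We can enlarge $I$ and $I'$ without changing their intersection, so it suffices to treat $I,I'\subseteq[M-1]$ of size exactly $c$.

Fix such sets and a pattern on $I\cap I'$. Put $D=2^{c-|I\cap I'|}$. Form a bipartite graph whose sides are the $D$ extensions of the pattern to $I$ and its $D$ extensions to $I'$. Each string having this pattern contributes the edge between its two restrictions. A given string contributes a given edge with probability $2^{-c}/D$.

If the graph is disconnected, some set of $k$ vertices, with $1\le k\le D$, has no edge leaving it. If a set has $a$ vertices on one side and $b=k-a$ on the other, the number of possible edges leaving it is
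$$a(D-b)+b(D-a)\ge kD-k^2/2\ge kD/2.$$
The probability that none of them occurs is at most $\exp(-km2^{-c-1})=e^{-2c^2k}$. There are at most $2^{(c+1)k}$ sets of $k$ vertices. So the graph is disconnected with probability at most
$$\sum_{k\ge1}\bigl(2^{c+1}e^{-2c^2}\bigr)^k\le2^{c+2}e^{-2c^2}.$$

There are at most $M^{2c}2^c=\exp((2\ln2+o(1))c^2)$ such graphs. Since $2\ln2<2$, some choice of strings makes all of them connected.

No graph then has an isolated vertex, which gives (a). For (b), mark each vertex according to whether the strings with that restriction have their indices in $Z$. Adjacent vertices get the same mark, so the mark is constant on each graph. ∎

### 5.3 The scenario

Let $A$ consist of $[m]\times[L]$ and $n-mL$ further elements. Call $[m]\times\{j\}$ *layer $j$*.

For $i\in[M]$ and $\ell\in[L]$, define a partition $Q_{i,\ell}$ as follows. Give $(p,j)$ the colour
$$x^p_i\ \text{ if }j<\ell,\qquad x^p_{i-1}\ \text{ if }j>\ell.$$
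Each colour class is a block. The elements of layer $\ell$ and the further elements are uncoloured, and form singleton blocks.

Let $\mathcal P$ consist of all coarsenings of the $Q_{i,\ell}$, and let the simple sets be the singletons. Every element is a singleton block of some $Q_{i,\ell}$, so this is a scenario.

**The captain wins.** She plays the $Q_{i,\ell}$ in lexicographic order. We claim that an uncaught robber is always in the class of colour 1. This holds for $Q_{1,1}$, because $x_0^p=1$ for all $p$.

For the step from $Q_{i,\ell}$ to its successor, consider
$$H=\{(p,j):j\le\ell,\ x^p_i=1\}\ \cup\ \{(p,j):j>\ell,\ x^p_{i-1}=1\}.$$
In both partitions, $H$ consists of the class of colour 1 and some uncoloured singletons. This includes the case $\ell=L$, where the successor is $Q_{i+1,1}$. So the robber cannot leave $H$ during this round, and the claim follows.

In $Q_{M,L}$ no element has colour 1, so he is caught. The captain does not even need to see him.

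**She cannot win monotonically with $c$ teams.** Suppose she can. By Lemma 1, there is a tree decomposition for $\mathcal P^{[c]}$ with at most $n$ nodes. Its terminal labels have size at most one. For each node $t$, choose a nonempty set $J_t$ of at most $c$ pairs such that $P_t$ is a coarsening of the common refinement of the $Q_{i,\ell}$ with $(i,\ell)\in J_t$.

Since $M>cn$, some $i^*\in[M]$ is not the first entry of any chosen pair. Define an admissible string $v$ by $v_i=1$ for $i<i^*$ and $v_i=0$ for $i\ge i^*$. Then $v_{i-1}=v_i$ for every chosen pair $(i,\ell)$.

Let $K_t$ be the set of elements that have colour $v_i$ in $Q_{i,\ell}$ for every $(i,\ell)\in J_t$. It lies inside a single label at $t$.

Call layer $j$ *free at $t$* if $j$ is not the second entry of a pair in $J_t$. For such a layer put
$$I_{t,j}=\{i:(i,\ell)\in J_t,\ j<\ell\}\cup\{i-1:(i,\ell)\in J_t,\ j>\ell\}.$$
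This set has size at most $c$. The definitions give two facts:

- $(p,j)\in K_t$ if and only if $x^p$ agrees with $v$ on $I_{t,j}$;
- for each label $Z$ at $t$, the set $\{p:(p,j)\in Z\}$ is determined by $I_{t,j}$.

By Lemma 6(a), $K_t$ meets every free layer. There are at least $c+1\ge2$ free layers, so the label containing $K_t$ is not a terminal label. Thus each node selects an incident edge.

A tree has fewer edges than nodes, so some edge $st$ is selected by both ends. By exactness, its labels are $Z\supseteq K_s$ and $Z^c\supseteq K_t$.

Since $L>2c$, some layer $j$ is free at both $s$ and $t$. The set $\{p:(p,j)\in Z\}$ is determined by $I_{s,j}$ and by $I_{t,j}$. By Lemma 6(b), it is determined by their intersection.

Choose $(p,j)\in K_s$ and $(p',j)\in K_t$. Both $x^p$ and $x^{p'}$ agree with $v$ on that intersection. Yet $(p,j)\in Z$ and $(p',j)\notin Z$, a contradiction.

Hence $\mu_1(n)>c$, which completes the proof of Theorem B. ∎

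## 6. Proof of Theorem C

We encode parity by a chain of equations, as in Tseitin's formulas. We then use the translation of quantifiers into circuits from [7].

Let $n$ be large and put $N=2^{\lfloor n/100\rfloor}$, so that $N>n$. Assign to each $a\in A$ a binary string $z^a_0\dots z^a_N$ with $z^a_0=z^a_N=0$, such that every pattern on any four inner coordinates occurs at least twice. A uniformly random assignment fails with probability at most
$$16N^4\,n\,(15/16)^{n-1}=o(1),$$
so such an assignment exists.

For $j\in[N]$ and $\beta\in\{0,1\}$, define a partition $Q_{j,\beta}$. The elements with $z^a_{j-1}\oplus z^a_j=\beta$ are divided into blocks according to $z^a_j$. All other elements form singleton blocks.

For $y\in\{0,1\}^N$ and $J\subseteq[N]$, let $\mathcal P_{y,J}$ consist of the coarsenings of the $Q_{j,y_j}$ with $j\in J$ and of all partitions $\{\{a\},\{a\}^c\}$. With the singletons as simple sets, this is a scenario. Write $\mathcal P_y=\mathcal P_{y,[N]}$.

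**If $y$ has odd parity, the captain wins on $\mathcal P_y$.** She plays $Q_{1,y_1},\dots,Q_{N,y_N}$. Each level set of $a\mapsto z^a_j$ is a union of blocks of both $Q_{j,y_j}$ and $Q_{j+1,y_{j+1}}$. By induction, after round $j$ the block of an uncaught robber satisfies
$$z^a_j=y_1\oplus\dots\oplus y_j.$$
For $j=N$ this is impossible.

**The robber wins on $\mathcal P_{y,J}$ if $y$ has even parity or $J\ne[N]$.** In either case there is a string $v$ with $v_0=v_N=0$ and $v_{j-1}\oplus v_j=y_j$ for all $j\in J$. For $j\in J$, let $K_j$ be the set of elements whose strings agree with $v$ at $j-1$ and $j$. This is a block of $Q_{j,y_j}$. These sets have size at least two and intersect pairwise. So the supersets of the $K_j$ and of the sets $\{a\}^c$ form a bramble.

**The captain never wins monotonically on $\mathcal P_y$.** Otherwise Lemma 1 would give a tree decomposition with at most $n$ nodes. She would then win on some $\mathcal P_{y,J}$ with $|J|\le n<N$, which we have just excluded.

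Consequently, $\mathcal P_y$ is monotone exactly when $y$ has even parity, and the captain wins exactly when $y$ has odd parity.

Suppose a first-order condition expressed either property. For a fixed partition $P$, the statement "$P\in\mathcal P_y$" is a constant or a disjunction of literals in $y$. Replace the quantifiers by AND and OR gates. This gives a circuit for parity on $N$ bits, of constant depth and size
$$2^{n^{O(1)}}=2^{(\log N)^{O(1)}}.$$
Håstad [8] proved that, for fixed $d\ge2$, depth-$d$ circuits with unbounded fan-in AND and OR gates over literals need size $2^{\Omega(N^{1/(d-1)})}$ to compute parity. This is a contradiction for large $n$. ∎
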